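\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\begin{document}

\title{Enumeration of elliptic finite-gap potentials and equilibria of the Calogero-Moser model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the components of the Airault-McKean-Moser locus, formed by the poles of elliptic solutions to the KdV equation. For all but finitely many elliptic curves, the locus with $n$ poles is a disjoint union of Jacobians, and the number of those of dimension $g$ is MacMahon's generalized divisor sum. We also count the even potentials with prescribed singularities at the half-periods and any number of further poles. Two steps of the proofs use the pole ansatz in the auxiliary linear problem and its discrete time flows.
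\end{abstract}

\section{Introduction}

Airault, McKean and Moser \cite{AMM} observed that the poles of an elliptic solution
\beq\label{u}
u(x)=2\sum_{j=1}^n\wp(x-x_j)
\eeq
to the Korteweg-de Vries (KdV) equation cannot be placed freely. They have to form an equilibrium of the elliptic Calogero-Moser system:
\beq\label{locus}
\sum_{j\neq i}\wp'(x_i-x_j)=0,\qquad i=1,\ldots ,n.
\eeq
This raised the problem of finding the components of the locus (\ref{locus}) and their dimensions. Krichever \cite{K80} related elliptic solutions to spectral curves that cover the elliptic curve. Treibich and Verdier \cite{TV} studied the curves arising for KdV, the hyperelliptic tangential covers, and proved that there are finitely many of them for each $n$. Explicit lists were obtained in low degrees and for special families, see \cite{Sm,T01}. To our knowledge, their number for general $n$ has not been determined.

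Let $X=\CC/\Lambda$. We denote by ${\cal L}_n(X)$ the set of functions (\ref{u}), with $x_j\in X$ not necessarily distinct, such that all solutions of the linear problem
\beq\label{lin}
\psi''=(u+E)\psi
\eeq
are meromorphic for every $E\in\CC$. For distinct $x_j$ this condition is (\ref{locus}). By the theorem of Gesztesy and Weikard \cite{GW}, these functions are, up to additive constants, exactly the $\Lambda$-periodic finite-gap potentials. We do not require $\Lambda$ to be the full period lattice of $u$.

A closely related problem concerns the even potentials. Let $\varpi_0=0,\varpi_1,\varpi_2,\varpi_3$ be the half-periods. An even potential has the form
\beq\label{even}
u=\sum_{\nu=0}^3\alpha_\nu(\alpha_\nu+1)\wp(x-\varpi_\nu)
+2\sum_{j=1}^d\Bigl(\wp(x-\rho_j)+\wp(x+\rho_j)\Bigr),
\eeq
where $\alpha_\nu\in\ZZ_{\geq0}$ and the $\rho_j$ are not half-periods. Thus $n=2d+\frac12\sum_\nu\alpha_\nu(\alpha_\nu+1)$. One asks how many such potentials are finite-gap for given $\alpha$ and $d$. For a generic curve the answer is $1$ for $d=0$ and $6$ for $d=1$, see \cite{T01}. The best result we know is due to Treibich \cite{T25}, who obtained $27$ for $d=2$ and proposed a conjectural recursion for larger $d$.

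In this paper we solve both counting problems. MacMahon's generalized divisor sums \cite{Mac} are
\beq\label{M}
M_g(n)=\sum_{\substack{m_1s_1+\ldots+m_gs_g=n\\ 0<m_1<\ldots<m_g,\ s_i\geq1}}s_1s_2\cdots s_g,
\qquad
\sum_{g,n}M_g(n)y^gq^n=\prod_{m\geq1}\Bigl(1+\frac{yq^m}{(1-q^m)^2}\Bigr).
\eeq
We prove that for each $n\geq1$ there is a finite set ${\cal J}_n$ of algebraic numbers such that the following two statements hold whenever $j(X)\notin{\cal J}_n$.
\begin{itemize}
\item[(A)] {\it Every potential in ${\cal L}_n(X)$ has a nonsingular spectral curve, and exactly $M_g(n)$ curves of genus $g$ occur. The locus ${\cal L}_n(X)$ is the disjoint union of injective holomorphic images of their Jacobians. In particular, it has exactly $M_g(n)$ irreducible components of dimension $g$.}
\item[(B)] {\it For any $\alpha$ and $d$ with $2d+\frac12\sum_\nu\alpha_\nu(\alpha_\nu+1)=n$, the number of finite-gap potentials (\ref{even}) is the coefficient of $q^d$ in}
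\beq\label{p6}
\prod_{r\geq1}(1-q^r)^{-6}=1+6q+27q^2+98q^3+315q^4+918q^5+\ldots
\eeq
\end{itemize}
Both statements therefore hold for all $n$ when $j(X)$ is transcendental. In (A), spectral curves are distinguished by their branch points in the $E$-plane, up to a common shift. In (B) the $\rho_j$ may coincide. This cannot happen for $d\leq2$, but it does happen on every curve for $d=3$: take $6\wp(x-\rho)+6\wp(x+\rho)$ with $2\rho=\varpi_1$. The first values of $M_g(n)$ are
$$
\begin{array}{c|ccccccc}
n&1&2&3&4&5&6&7\\ \hline
g=1&1&3&4&7&6&12&8\\
g=2&&&1&3&9&15&30\\
g=3&&&&&&1&3
\end{array}
$$

Two steps of our proofs parallel the method used by Zabrodin \cite{Z} for the semi-discrete matrix KP hierarchy, which goes back to \cite{K80,NP}. There the poles are controlled by substituting a pole ansatz into the auxiliary linear problem, and a first order Darboux transformation is treated as a step of discrete time. We apply both devices to equilibria. When one period becomes long, the poles split into clusters, and the pole ansatz attaches a partition of $n$ to them. The discrete time steps at the branch points then run through all even potentials with a given spectral curve.

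Several other ideas are borrowed. The comparison of the monodromies along two periods comes from \cite{GW}, and the asymptotics of periods is of the type found in \cite{Fay}. Multiplicities of the form $s_1\cdots s_g$ are familiar from degenerations of branched covers. MacMahon's sums occur in counts of hyperelliptic curves on abelian surfaces \cite{Rose,BOPY}. The labelling of vacua of ${\cal N}=1^*$ gauge theory by partitions \cite{DW,Do} gives a physical reason to expect (A).

Section 2 collects the necessary facts on finite-gap potentials and their discrete time flows. In section 3 we follow the poles and the spectral curve in the trigonometric limit. The spectral curves are counted in section 4 and the even potentials in section 5. The appendix contains the calculation of periods.

\section{Finite-gap potentials and their discrete time flows}

We first recall some standard facts, see \cite{Mum,SW,GW}. A potential $u$ is finite-gap if the equation
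\beq\label{F}
F'''=4(u+E)F'+2u'F
\eeq
has a solution $F=E^g+F_1(x)E^{g-1}+\ldots+F_g(x)$. We take the solution of minimal degree. It is unique, and every solution polynomial in $E$ is a multiple of it. Hence $F$ has all the periods of $u$, and is even if $u$ is even. The operator
$$
K\psi=F\psi'-\tfrac12F'\psi
$$
acts in the two-dimensional space of solutions of (\ref{lin}). It is traceless, and
$$
K^2=R(E),\qquad R=(u+E)F^2+\tfrac14F'^2-\tfrac12FF''.
$$
Here $R$ is a monic polynomial of degree $2g+1$ that does not depend on $x$. The spectral curve is $\Gamma:\ y^2=R(E)$. Adding a constant to $u$ shifts $E$, and we shall do this freely. Potentials with the same $R$ up to a shift form a {\it class}.

By minimality of $F$, the operator $K(E)$ is nonzero for every $E$. Let $u\in{\cal L}_n(X)$ and $\Omega\in\Lambda$. The shift $x\to x+\Omega$ acts on the solutions with determinant $1$ and trace $\Delta_\Omega(E)$, and it commutes with $K$. It is therefore equal to $\frac12\Delta_\Omega+c_\Omega K$, where $c_\Omega(E)$ is entire. This gives
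\beq\label{disc}
\Delta_\Omega^2-4=4c_\Omega^2R .
\eeq

Suppose that $R$ has simple roots. Choose a canonical basis of cycles $a_i,b_i$ on $\Gamma$ and holomorphic differentials $\omega_i$ with $\oint_{a_j}\omega_i=2\pi i\delta_{ij}$. Let $dp$ be the differential with zero $a$-periods whose only singularity is $dp\sim d\sqrt E$ at infinity. Put
$$
B_{ij}=\oint_{b_i}\omega_j,\qquad U_i=\oint_{b_i}dp,\qquad
\theta(z)=\sum_{N\in\ZZ^g}e^{\frac12(N,BN)+(N,z)} .
$$
The Its-Matveev theorem \cite{IM,Mum,SW} states that the potentials with spectral polynomial $R$ are
\beq\label{IM}
u_Z=-2\p_x^2\log\theta(Ux+Z)+c,\qquad Z\in J(\Gamma)=\CC^g/(2\pi i\ZZ^g+B\ZZ^g),
\eeq
where $c$ does not depend on $Z$. The function $\theta(Ux+Z)$ never vanishes identically in $x$, and different points $Z$ give different potentials. The eigenvector of $K$ corresponding to a point $P\in\Gamma$ is the Baker-Akhiezer function
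$$
\psi=e^{xp(P)}\,\frac{\theta\bigl(Ux+Z+\int_\infty^P\omega\bigr)}{\theta(Ux+Z)} .
$$
It follows that $\Omega$ is a period of $u_Z$ if and only if
\beq\label{per}
\Omega U+Bs\in2\pi i\ZZ^g\qquad\mbox{for some } s\in\ZZ^g .
\eeq
The vector $s$ is unique, since $\Re B$ is negative definite. We have $\theta(z-Bs)=e^{(s,z)-\frac12(s,Bs)}\theta(z)$. So the multiplier $w_\Omega(P)$ of $\psi$ under $x\to x+\Omega$ does not depend on $Z$, and
\beq\label{w}
d\log w_\Omega=\Omega\,dp+\sum_is_i\omega_i .
\eeq
In particular, $s_i$ is the winding number of $w_\Omega$ along $a_i$.

A step of discrete time is defined by a solution $\varphi$ of (\ref{lin}) at $E=\mu^2$:
\beq\label{step}
\tilde\psi=A\psi,\qquad A=\p_x-\varphi'/\varphi,\qquad \tilde u=u-2(\log\varphi)'' .
\eeq
If $u=-2(\log\tau^p)''$ and $\varphi=e^{\mu x}\tau^{p+1}/\tau^p$, this is the scalar case of the discrete time linear problem of \cite{Z}, up to normalization of $\tilde\psi$.

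Let $R$ have simple roots, and let $\varphi_j$ span the kernel of $K$ at a root $E_j$. {\it The step (\ref{step}) with $\varphi=\varphi_j$ preserves $R$, and it takes $\varphi_l$ to $\tilde\varphi_l$ for $l\neq j$.} To see this, replace $E$ by $L=\p_x^2-u$, so that $K$ becomes a differential operator commuting with $L$. The operator $AK$ annihilates $\varphi_j$, so $AK=\tilde KA$ for a differential operator $\tilde K$. Also $AL=\tilde LA$. Hence $\tilde K$ commutes with $\tilde L$ and $\tilde K^2=R(\tilde L)$. Thus $R$ is the spectral polynomial of $\tilde u$ times a square, and the square is trivial because the roots are simple. Finally, $\tilde KA\varphi_l=0$, and $A\varphi_l\neq0$ for $l\neq j$.

\section{The pole ansatz and the trigonometric limit}

Consider first a trigonometric potential
\beq\label{trig}
v=\sum_{j=1}^N\frac{2}{\sinh^2(x-y_j)}=-2(\log\tau)'',\qquad
\tau=\prod_{j=1}^N(1-\xi e^{-2y_j}),\qquad \xi=e^{2x},
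\eeq
for which all solutions of $\psi''=(v+k^2)\psi$ are meromorphic. The $y_j$ may coincide. Let $\psi$ be the solution that behaves as $e^{kx}$ when $\Re x\to-\infty$. We claim that
\beq\label{S}
S(k):=\lim_{\Re x\to+\infty}e^{-kx}\psi=\prod_l\frac{k-\mu_l}{k+\mu_l},
\qquad \mu_l\in\ZZ_{>0},\qquad \sum_l\mu_l=N .
\eeq
This is essentially known \cite{CFV}, and the pole ansatz gives a short proof.

Write $v=\sum_{r\geq1}v_r\xi^r$ and $\psi=e^{kx}\sum_{r\geq0}c_r\xi^r$ with $c_0=1$. Then
\beq\label{rec}
4r(r+k)c_r=\sum_{l=1}^rv_lc_{r-l}.
\eeq
At a point where $r$ of the $y_j$ coincide, a solution can only have a pole of order $\alpha$ with $\alpha(\alpha+1)=2r$, so $\alpha\leq r$. Hence $Q=\tau e^{-kx}\psi$ is an entire function of $\xi$. For $k\notin\ZZ$ the solutions $e^{\pm kx}(1+O(\xi^{-1}))$ at $\xi=\infty$ have different multipliers under $x\to x+\pi i$, so $\psi$ is proportional to the first of them. We arrive at the pole ansatz
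$$
\psi=e^{kx}\,\frac{Q(\xi,k)}{\tau(\xi)},\qquad \deg_\xi Q\leq N,
$$
which extends by continuity to all $k$ except negative integers. The function $S$ is the ratio of the coefficients of $\xi^N$ in $Q$ and $\tau$. It has the following properties.
\begin{itemize}
\item By (\ref{rec}), $S$ is rational and its poles are negative integers.
\item Comparing the Wronskian of $\psi(x,k)$ and $\psi(x,-k)$ at the two ends gives $S(k)S(-k)=1$.
\item By (\ref{rec}), $c_r=v_r/(4rk)+O(k^{-2})$ for $r\geq1$. Hence $Q=\tau-\tau'/k+O(k^{-2})$ and $S=1-2N/k+O(k^{-2})$.
\end{itemize}
These properties imply (\ref{S}). Each factor in (\ref{S}) corresponds to one step of discrete time: the step (\ref{step}) with $\varphi=\psi(x,\mu_l)$ removes this factor together with $\mu_l$ poles.

We now turn to elliptic potentials. Let
$$
\Lambda=\pi i\ZZ+T\ZZ,\qquad \Re T>0,\qquad |\Im T|\leq\pi/2 .
$$
In this section we replace $\wp(x)$ by $\sum_{r\in\ZZ}\sinh^{-2}(x+rT)$, which differs from it by a constant. Fix $n$ and take any sequence of potentials $u\in{\cal L}_n(X)$ with $\Re T\to\infty$. We prove the following statement.

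{\it After passing to a subsequence, there is a partition $n=m_1s_1+\ldots+m_gs_g$, with $0<m_1<\ldots<m_g$ and $s_i\geq1$, such that $R$ has $2g+1$ simple roots,}
\beq\label{lim}
R(E)\to E\prod_{i=1}^g(E-m_i^2)^2,
\eeq
{\it and $w_T$ has winding number $\pm s_i$ along a small fixed circle around $m_i^2$.}

There are only $n$ poles modulo $\Lambda$. Hence some line parallel to $T$ stays at a distance at least $\delta$ from all poles, where $\delta>0$ depends only on $n$. On this line there is a point whose real part differs by at least $\Re T/2n$ from the real parts of all poles. Move this point to $x=0$. Then $u\to0$ uniformly on the imaginary axis, and the integral of $|u|$ over the segment $[0,T]$ is bounded.

After passing to a subsequence, the poles split into clusters. This means that there are points $X_1,\ldots,X_C$ on the segment, whose distances from each other and from its ends tend to infinity, such that
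$$
u(X_c+x)\to v_c(x),\qquad c=1,\ldots,C,
$$
locally uniformly away from the poles. Here $v_c$ has the form (\ref{trig}) with $N_c$ poles, none of them real, and $\sum_cN_c=n$. The integral of $|u|$ over the part of the segment at a distance more than $\ell$ from all $X_c$ is $O(e^{-2\ell})+o(1)$.

The monodromy around a pole of $v_c$ is a limit of identity matrices, and the pole is a regular singular point. So (\ref{S}) applies to each $v_c$. Collecting equal factors, we obtain the required partition of $n$:
\beq\label{prodS}
\prod_cS_c(k)=\prod_{i=1}^g\Bigl(\frac{k-m_i}{k+m_i}\Bigr)^{s_i},\qquad \sum_im_is_i=n .
\eeq

Consider the monodromy along $T$. Put $E=k^2$, $\psi=e^{kx}(f+h)$ and $\psi'=ke^{kx}(f-h)$. Then (\ref{lin}) becomes
\beq\label{fh}
f'=\frac{u}{2k}(f+h),\qquad h'=-2kh-\frac{u}{2k}(f+h),
\eeq
and the trace of the transfer matrix of (\ref{fh}) over $[0,T]$ is $e^{-kT}\Delta_T$. Let $k$ lie in one of the discs
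$$
{\cal D}_m=\{|k-m|\leq\tfrac14\},\qquad m=1,2,\ldots
$$
Then $\Re(kx)$ increases along the segment, so the transfer matrices for $u=0$ have norm at most $1$. By Gronwall's inequality, the transfer matrix over any subsegment $I$ differs from the one for $u=0$ by at most $\exp(|k|^{-1}\int_I|u|)-1$. Taking $I=[0,T]$, we get
\beq\label{D1}
e^{-kT}\Delta_T=1+e^{-2kT}+O(1/m)\qquad\mbox{on }{\cal D}_m,
\eeq
uniformly in $m$ and along the sequence.

For fixed $m$, cut the segment at the points at a distance $\ell$ from the $X_c$. On the long pieces the transfer matrix is ${\rm diag}(1,0)+O(e^{-2\ell})+o(1)$. On the piece around $X_c$ it tends to the transfer matrix of $v_c$ over $[-\ell,\ell]$. The latter is bounded, and its upper left entry tends to $S_c(k)$ as $\ell\to\infty$. Therefore
\beq\label{D2}
e^{-kT}\Delta_T\to\prod_{i=1}^g\Bigl(\frac{k-m_i}{k+m_i}\Bigr)^{s_i}
\qquad\mbox{uniformly on each }{\cal D}_m .
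\eeq

The monodromy along $\pi i$ can be computed on the imaginary axis, where $u\to0$. The standard estimate for Hill's equation \cite{PT} gives
$$
\Delta_{\pi i}^2-4=-4\sin^2\pi k+o(1)\,e^{2\pi|\Im k|}
$$
uniformly in $k$. By Rouch\'e's theorem, for late terms of the sequence this function of $E$ has one zero in $|k|<\frac14$, two zeros in each ${\cal D}_m$, and no others. The zeros in each fixed disc tend to its centre. By (\ref{disc}), $R$ has one root near $0$, either zero or two roots in each ${\cal D}_m$, and no others. There are two cases.
\begin{itemize}
\item Let $m$ be different from all $m_i$. By (\ref{D1}) and (\ref{D2}), for late terms $|\Delta_T|>2$ on all such discs at once. By (\ref{disc}), $R$ has no roots in them.
\item Let $m=m_i$. By (\ref{D2}), on the boundary of ${\cal D}_m$ the function $\Delta_T$ is large and has winding number $s_i$. Since $w_T+w_T^{-1}=\Delta_T$, the winding number of $w_T$ is $\pm s_i\neq0$. Suppose that $R$ had no roots or a double root in ${\cal D}_m$. Then $w_T=\frac12\Delta_T+c_T\sqrt R$ would be holomorphic and nonvanishing in the disc, a contradiction. So $R$ has two distinct roots there.
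\end{itemize}
This proves the statement.

\section{Enumeration of the spectral curves}

Fix a partition $n=\sum_im_is_i$ as above and consider the polynomials
\beq\label{fam}
R(E)=E\prod_{i=1}^g\Bigl((E-e_i)^2-t_i\Bigr)
\eeq
with $(e_i,t_i)$ close to $(m_i^2,0)$. Their roots are $E_0=0$ and $E_i^\pm=e_i\pm\sqrt{t_i}$. Let $a_i$ be a fixed small positively oriented circle around $m_i^2$, on the sheet where $\sqrt R$ is close to $k\prod_j(E-m_j^2)$ with $\Re k>0$. It is shown in the appendix that
\beq\label{half}
\int_{E_0}^{E_i^\pm}dp=\frac{U_i}{2},\qquad
\exp\int_{E_0}^{E_i^\pm}\omega_j=(\pm\sqrt{t_i}\,)^{\delta_{ij}}h_{ij},\qquad
e^{B_{ij}}=t_i^{\delta_{ij}}h_{ij}^2 .
\eeq
Here $U_i$ and $h_{ij}$ are holomorphic functions of $(e,t)$, also at $t=0$. The $h_{ij}$ do not vanish, and $U_i=2\sqrt{e_i}$ at $t=0$.

Consider the equations
\beq\label{eqs}
U_i=2m_i,\qquad e^{(Bs)_i}=e^{-2Tm_i},\qquad i=1,\ldots,g .
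\eeq
They say that (\ref{per}) holds for $\Omega=\pi i$ with the zero vector and for $\Omega=T$ with the vector $s$. So all the potentials $u_Z$ are $\Lambda$-periodic. The logarithmic derivative of $\theta(Ux+Z)$ has period $\pi i$ and increases by $(s,U)=2(s,m)$ under $x\to x+T$. Integrating it around a period parallelogram, we find that the number of zeros of $\theta(Ux+Z)$ on $X$ is
\beq\label{deg}
(s,m)=\sum_is_im_i=n .
\eeq
Thus every solution of (\ref{eqs}) with all $t_i\neq0$ gives a class in ${\cal L}_n(X)$.

The equations (\ref{eqs}) are easy to solve. By the implicit function theorem, the first $g$ of them determine $e$ as a holomorphic function of $t$. Choose branches of the roots and introduce the coordinates
$$
\tilde t_i=t_i\Bigl(\prod_jh_{ij}^{s_j}\Bigr)^{2/s_i}
$$
in a neighbourhood of $t=0$. Neither the coordinates nor the neighbourhood depend on $T$. By (\ref{half}), the remaining equations take the form
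\beq\label{roots}
\tilde t_i^{\,s_i}=e^{-2Tm_i},\qquad i=1,\ldots,g .
\eeq
For large $\Re T$ they have exactly $s_1\cdots s_g$ solutions in this neighbourhood, and all of them have $t_i\neq0$.

All the classes obtained in this way are different. Indeed, $E_0=0$ is the root with the least real part, so a class contains at most one of the polynomials (\ref{fam}). This polynomial determines the $m_i$, and by (\ref{per}) it determines $s$. Summing over partitions, we get $M_g(n)$ classes of genus $g$.

Let us show that for large $\Re T$ there are no other classes. Otherwise there is a sequence of other potentials with $\Re T\to\infty$, and we can apply section 3 to it. After a shift of $E$ that tends to zero, $R$ has the form (\ref{fam}) with $(e_i,t_i)\to(m_i^2,0)$ and $t_i\neq0$.

By (\ref{half}), $U\to2m$, the diagonal entries of $\Re B$ tend to $-\infty$, and the other entries of $\Re B$ stay bounded. So in (\ref{per}) with $\Omega=\pi i$ the integer vector must vanish for late terms. Then $U\in2\ZZ^g$, and hence $U=2m$.

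Let $s'$ be the vector in (\ref{per}) for $\Omega=T$. By (\ref{w}) and section 3, $s'_i=\pm s_i$. The calculation (\ref{deg}) gives $\sum_is_i'm_i=n$, while the pole ansatz gave $\sum_is_im_i=n$ in (\ref{prodS}). Hence $s'=s$, and $R$ is one of the solutions of (\ref{eqs}). This is a contradiction.

Each class is the image of $J(\Gamma)$ under the holomorphic map that sends $Z$ to the divisor of $\theta(Ux+Z)$ on $X$. This map is injective: two potentials (\ref{IM}) with the same poles differ by a constant, and the constant is zero because they have the same $R$. The images are compact, irreducible and pairwise disjoint, so they are the components of the locus. This proves (A) for large $\Re T$. In the next section we prove (B) for large $\Re T$.

It remains to pass to other curves. Write $X$ as the Weierstrass cubic with invariants $g_2,g_3$, so that $u$ is a rational function on it and $\p_x$ is an algebraic vector field. The condition $u\in{\cal L}_n(X)$ says that the exponents of (\ref{lin}) at each pole are integers and that the logarithmic term, which is a polynomial in $E$, vanishes. The coefficients of $F$ are differential polynomials in $u$ that contain $g$ integration constants. Thus the following assertions can be expressed by polynomial equations and inequations over $\mathbb Q$, with quantifiers:
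\begin{itemize}
\item every $u\in{\cal L}_n(X)$ has a spectral polynomial of degree at most $2n+1$ with simple roots;
\item there are $M_g(n)$ such polynomials of degree $2g+1$, up to a shift;
\item the numbers of even potentials with $n$ poles are those given in (B).
\end{itemize}
By Chevalley's theorem, the set of $(g_2,g_3)$ where they hold is constructible over $\mathbb Q$. It is invariant under rescaling of the lattice, so it corresponds to a finite or cofinite set of values of $j$. It contains all curves with large $\Re T$. Its complement ${\cal J}_n$ is therefore finite and consists of algebraic numbers. The description of the classes as Jacobians uses only that the roots of $R$ are simple. So (A) and (B) hold for $j(X)\notin{\cal J}_n$.

We also get a bound for the exceptional curves: {\it for every $X$, at most $M_g(n)$ classes in ${\cal L}_n(X)$ have a nonsingular spectral curve of genus $g$.} Indeed, near such a class the conditions (\ref{per}) for $\Omega=\pi i$ and $\Omega=T$ are $2g$ analytic equations. The unknowns are $T$ and the $2g$ coefficients of $R$ modulo shifts. The solution set has dimension at least one at each point, and its fibres over $T$ are finite by the theorem of Treibich and Verdier \cite{TV}. So each class persists, with the same $n$, for all nearby $T$, including those where (A) holds.

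\section{Even potentials and the discrete time flows}

Consider a class in ${\cal L}_n(X)$ with a nonsingular spectral curve. Since $u_Z(-x)=u_{-Z}(x)$, the even potentials correspond to the points with $2Z=0$, and there are $4^g$ of them. We have to find their exponents $\alpha_\nu$.

Let $u$ be even. Then $K$ reverses parity, so the function $\varphi_j$ spanning its kernel at a root $E_j$ of $R$ has a definite parity:
$$
\varphi_j(-x)=\varepsilon_j\varphi_j(x),\qquad
\varphi_j(x+\Omega)=\chi_j(\Omega)\varphi_j(x),\qquad \Omega\in\Lambda .
$$
Here $\varepsilon_j=\pm1$, and $\chi_j(\Omega)=w_\Omega(E_j)=\pm1$ depends only on the class. We claim that
\beq\label{index}
D_\nu:=\sum_j\varepsilon_j\chi_j(2\varpi_\nu)=(-1)^{\alpha_\nu}(2\alpha_\nu+1),
\eeq
where the sum is over all $2g+1$ roots. The summand is the parity of $\varphi_j$ with respect to the point $\varpi_\nu$, so it is enough to consider the point $x=0$.

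Put $\alpha=\alpha_0$ and compare the poles of highest order in (\ref{F}). This gives $F_r=\gamma_rx^{-2r}+O(x^{2-2r})$, where
$$
\gamma_0=1,\qquad \gamma_{r+1}=\frac{2r+1}{2r+2}\Bigl(r(r+1)-\alpha(\alpha+1)\Bigr)\gamma_r,\qquad \gamma_{g+1}=0 .
$$
Hence $\gamma_r\neq0$ for $r\leq\alpha$, and $\alpha\leq g$. Equation (\ref{lin}) has solutions $y_1=x^{-\alpha}(1+\ldots)$ and $y_2=x^{\alpha+1}(1+\ldots)$ of opposite parities, which are entire in $E$. As a solution of (\ref{F}), $F$ is a combination of their products. Therefore $F=f(E)x^{-2\alpha}+\ldots$, where $f$ is a polynomial of degree exactly $g-\alpha$. Since $K$ reverses parity, we obtain
$$
Ky_2=(2\alpha+1)f(E)\,y_1,\qquad Ky_1=f_1(E)\,y_2,\qquad R=(2\alpha+1)ff_1,
$$
with $f_1$ entire. So $\varphi_j$ is proportional to $y_2$ at the $g-\alpha$ roots of $f$, and to $y_1$ at the other $g+\alpha+1$ roots of $R$. This proves (\ref{index}).

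The right hand side of (\ref{index}) is congruent to $1$ modulo $4$, and every such integer corresponds to exactly one $\alpha_\nu\geq0$. The congruences $D_\nu\equiv1\pmod4$ are equivalent to
\beq\label{signs}
\prod_j\varepsilon_j=(-1)^g,\qquad \prod_j\chi_j(\Omega)=1\quad\mbox{for all }\Omega\in\Lambda .
\eeq

Now apply the discrete time step (\ref{step}) at the root $E_j$. It gives an even potential of the same class. The operator $A$ reverses parity, so the step changes $\varepsilon_l$ for all $l\neq j$. By (\ref{signs}) it preserves $\varepsilon_j$. Two steps, at $E_j$ and $E_l$, change exactly $\varepsilon_j$ and $\varepsilon_l$. Thus all $4^g$ sign vectors with $\prod_j\varepsilon_j=(-1)^g$ occur. There are $4^g$ even potentials in the class, so {\it each of these sign vectors occurs exactly once}.

Next we find the $\chi_j$ for the classes of section 4, with $\Re T$ large. From (\ref{w}), (\ref{half}) and (\ref{eqs}) we have
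$$
\frac{w_{\pi i}(E_i^\pm)}{w_{\pi i}(E_0)}=(-1)^{m_i},\qquad
\frac{w_T(E_i^\pm)}{w_T(E_0)}=e^{Tm_i}\Bigl(\pm\sqrt{\tilde t_i}\,\Bigr)^{s_i}.
$$
Then (\ref{signs}) gives $w_{\pi i}(E_0)=1$ and $w_T(E_0)=(-1)^{s_1+\ldots+s_g}$. So both roots $E_i^\pm$ have $\chi(\pi i)=(-1)^{m_i}$. Their values of $\chi(T)$ depend on the choice of $\tilde t_i$ in (\ref{roots}) as follows.
\begin{itemize}
\item If $s_i$ is odd, the two values are opposite for each of the $s_i$ choices.
\item If $s_i$ is even, both values are $+1$ for $s_i/2$ choices, and both are $-1$ for the other $s_i/2$.
\end{itemize}
The choices for different $i$ are independent.

We can now write down the generating function. Take $\varpi_1=\pi i/2$, $\varpi_2=T/2$, $\varpi_3=\varpi_1+\varpi_2$, and give a sign vector the weight $z^D=\prod_\nu z_\nu^{D_\nu}$. A root with $\chi(\pi i)=a$ and $\chi(T)=b$, summed over its two signs $\varepsilon$, contributes
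$$
Y_{ab}=z_0z_1^az_2^bz_3^{ab}+\bigl(z_0z_1^az_2^bz_3^{ab}\bigr)^{-1}.
$$
Consider the series
\beq\label{G}
G=(Y_{++}+Y_{+-})\prod_{m\geq1}\Bigl(1+Y_{a+}Y_{a-}\sum_{s\ \rm odd}s\,q^{ms}
+(Y_{a+}^2+Y_{a-}^2)\sum_{s\ \rm even}\frac s2\,q^{ms}\Bigr),
\eeq
where $a=(-1)^m$ in the $m$th factor. Its coefficient of $q^n$ is the sum of the weights over all classes with $n$ poles and all $2^{2g+1}$ sign vectors. In this sum the root $E_0$ is allowed to take both values of $\chi(T)$.

Suppose that all $D_\nu\equiv1\pmod4$. By (\ref{signs}), this selects precisely the terms in which the sign vector belongs to a potential and $E_0$ has its true value of $\chi(T)$. Hence, for $D_\nu=(-1)^{\alpha_\nu}(2\alpha_\nu+1)$, the coefficient of $q^nz^D$ in $G$ is the number of even potentials in ${\cal L}_n(X)$ with exponents $\alpha$.

To evaluate $G$, put $\zeta=z_0z_1^a$ and $\eta=z_2z_3^a$. Summing the series in $s$, we find that the $m$th factor in (\ref{G}) is
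$$
\frac{(1+q^m\zeta^2)(1+q^m\zeta^{-2})(1+q^m\eta^2)(1+q^m\eta^{-2})}{(1-q^{2m})^2}.
$$
Also $Y_{++}+Y_{+-}=\bigl(z_0z_1+(z_0z_1)^{-1}\bigr)\bigl(z_2z_3+(z_2z_3)^{-1}\bigr)$. Jacobi's triple product identity has the two forms
$$
(\zeta+\zeta^{-1})\prod_{r\geq1}(1-q^{2r})(1+q^{2r}\zeta^2)(1+q^{2r}\zeta^{-2})=\sum_{j\in\ZZ}q^{j(j+1)}\zeta^{2j+1},
$$
$$
\prod_{r\geq1}(1-q^{2r})(1+q^{2r-1}\zeta^2)(1+q^{2r-1}\zeta^{-2})=\sum_{l\in\ZZ}q^{l^2}\zeta^{2l}.
$$
Apply the first to the factors with even $m$ and the second to those with odd $m$. We get
$$
G=\frac{\Theta(z_0,z_1)\,\Theta(z_2,z_3)}{\prod_{r\geq1}(1-q^{2r})^6},\qquad
\Theta(z,z')=\sum_{\substack{D,D'\ \rm odd\\ D\equiv D'\ ({\rm mod}\ 4)}}q^{(D^2+D'^2-2)/8}z^Dz'^{D'},
$$
where $D=2j+1+2l$ and $D'=2j+1-2l$. Since $(D_\nu^2-1)/8=\alpha_\nu(\alpha_\nu+1)/2$, the coefficient of $z^D$ in $G$ is
$$
q^{\frac12\sum_\nu\alpha_\nu(\alpha_\nu+1)}\prod_{r\geq1}(1-q^{2r})^{-6}.
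$$
This proves (B) for large $\Re T$, and by section 4 for all $j(X)\notin{\cal J}_n$.

For example, let $n=5$. By (A) there are $6\cdot4+9\cdot16=168$ even potentials. There are $12$, $8$ and $4$ choices of $\alpha$ with $d=0$, $1$ and $2$ respectively, so (B) gives $12+8\cdot6+4\cdot27=168$ as well.

\section{Conclusion}

We have found the number of components of each dimension in the elliptic KdV locus, and the number of even finite-gap potentials of each type. When one period is long, a component is labelled by a partition of $n$ and a solution of (\ref{roots}). The distinct parts of the partition are the numbers of the open gaps. The even potentials in a component form a single orbit of the discrete time steps at the branch points.

We have not determined the finite sets ${\cal J}_n$. They are not always empty: the spectral curve of the Lam\'e potential $6\wp(x)$ is singular when $g_2=0$. For $j(X)\in{\cal J}_n$ we have proved only the upper bound at the end of section 4. It would also be interesting to count separately the potentials (\ref{even}) in which some of the $\rho_j$ coincide.

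\section*{Appendix}
\def\theequation{A\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Derivation of the formulae (\ref{half})}

The cycles $a_i$ are fixed, so the $a$-periods of $E^l\,dE/\sqrt R$ are holomorphic in $(e,t)$. At $t=0$ they are given by residues. For $0\leq l<g$ they form a Vandermonde matrix up to nonzero factors, which is invertible. Hence each of the differentials $\omega_j$, $dp$ has the form
$$
\beta=\frac{H(E)\,dE}{\sqrt R},\qquad \oint_{a_i}\beta=2\pi i\nu_i,
$$
where $H$ is a polynomial with coefficients holomorphic in $(e,t)$. Here $\nu_i=\delta_{ij}$ for $\omega_j$ and $\nu_i=0$ for $dp$.

Join $E_0=0$ to a point $E_*$ of $a_i$ by a fixed path in the half-plane $\Re E>0$ that lies outside all the circles. The integral of $\beta$ along this path is holomorphic in $(e,t)$. Inside the circle $a_i$ we have $\beta=\phi(E)\,dE/\sqrt{(E-e_i)^2-t_i}$, where $\phi$ is holomorphic in $E$ and in the parameters. Substitute $E=e_i+\zeta+t_i/4\zeta$. The function $\phi$ is invariant under $\zeta\to t_i/4\zeta$, so
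$$
\beta=\Bigl(\nu_i+\sum_{r\geq1}\phi_r\bigl(\zeta^r+(t_i/4\zeta)^r\bigr)\Bigr)\frac{d\zeta}{\zeta}.
$$
The coefficients $\phi_r$ are holomorphic in $(e,t)$, and the series converges uniformly. The points $E_i^\pm$ correspond to $\zeta=\pm\sqrt{t_i}/2$, where $\zeta^r=(t_i/4\zeta)^r$. The point $E_*$ corresponds to a value $\zeta_*\neq0$ that is holomorphic in $(e,t)$. Therefore
\beq\label{A1}
\int_{E_*}^{E_i^\pm}\beta=\nu_i\log\frac{\pm\sqrt{t_i}}{2\zeta_*}
-\sum_{r\geq1}\frac{\phi_r}{r}\Bigl(\zeta_*^r-(t_i/4\zeta_*)^r\Bigr).
\eeq
Apart from the term $\nu_i\log(\pm\sqrt{t_i})$, the right hand side is holomorphic in $(e,t)$ and is the same for both signs. For $\beta=\omega_j$ this gives the second formula in (\ref{half}).

The path from $E_0$ to $E_i^\pm$, followed by the return path on the other sheet, is a cycle that meets $a_i$ once and misses the other $a_j$. So it equals $\pm b_i$ modulo $a$-cycles. The sign is plus, because $\Re B_{ii}<0$ and the integral of $\omega_i$ over this cycle is $\log t_i+O(1)$. The $a$-cycles affect neither $e^{B_{ij}}$ nor $U_i$. Doubling the integrals, we obtain the first and third formulae in (\ref{half}), and we see that $U_i$ is holomorphic. At $t=0$ we have $dp=d\sqrt E$, and hence $U_i=2\sqrt{e_i}$.

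\end{document}
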